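\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\slope}{sl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Clusters of arbitrarily many peaks for magnetic NLS equations with a general nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study semiclassical states of the magnetic NLS equation
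\[
\Big(\frac{\hbar}{\ii}\nabla-A(x)\Big)^2u+V(x)u=f(|u|^2)u\quad\text{in }\R^N,\qquad N\ge2,
\]
where $A$ may be unbounded, $V\ge0$ may vanish, and $f$ is a merely continuous
nonlinearity of Berestycki--Lions type. Cingolani, Jeanjean and Secchi found
solutions with one peak in each of finitely many wells of $V$. We prove that the
number of peaks can be prescribed arbitrarily at every strict local minimum
where $V$ is $C^2$ and its Hessian is not the zero matrix. The same holds at
isolated critical points with non-trivial critical groups and non-zero Hessian.
We determine the direction, the spacing and the relative phases of each cluster.
No symmetry is assumed, and no uniqueness or non-degeneracy for the limiting
equation.
\end{abstract}

\section{Introduction}

The nonlinear Schr\"odinger equation with a magnetic potential
$A\colon\R^N\to\R^N$ and an electric potential $V\colon\R^N\to\R$ reads
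\[
\ii\hbar\,\partial_t\psi=\Big(\frac{\hbar}{\ii}\nabla-A(x)\Big)^2\psi+V(x)\psi-f(|\psi|^2)\psi .
\]
Consider a standing wave $\psi=e^{-\ii\omega t/\hbar}v(x)$, absorb $\omega$ into
$V$, write $\e$ for $\hbar$ and put $u(x)=v(\e x)$. Then $u\colon\R^N\to\C$ solves
\begin{equation}\label{eq}
\Big(\frac1\ii\nabla-A_\e(x)\Big)^2u+V_\e(x)u=f(|u|^2)u\quad\text{in }\R^N,
\end{equation}
with $A_\e(x)=A(\e x)$ and $V_\e(x)=V(\e x)$. This paper concerns solutions which,
for small $\e$, are close to a sum of distant peaks, each shaped like a least
energy solution of a limiting equation
\begin{equation}\label{lim}
-\Delta U+aU=f(|U|^2)U\quad\text{in }\R^N .
\end{equation}

The study of the magnetic equation began with Esteban and Lions \cite{EL}.
Kurata \cite{K} described the concentration of its least energy solutions, and
Bartsch, Dancer and Peng \cite{BDP} obtained multi-peak solutions for monotone
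$f$ under an isolatedness condition on the least energy level of \eqref{lim}.
Our starting point is the theorem of Cingolani, Jeanjean and Secchi
\cite[Theorem 1.1]{CJS}, which builds on \cite{BJ1,BJ2}. For $N\ge3$ and
continuous $f$ of Berestycki--Lions type, it gives a solution with exactly one
peak in each of $k$ given wells of $V$. Later Cingolani, Jeanjean and Tanaka
\cite{CJT} proved a cup-length bound for the number of single-peak solutions.
Recently d'Avenia, Ji and Li \cite{dJL} obtained one peak per well in the plane,
for monotone nonlinearities of critical exponential growth.

Solutions with several peaks at the same point, called clusters, have been
studied mainly for $A=0$. When \eqref{lim} has a unique and non-degenerate
positive solution, Kang and Wei \cite{KW} found positive clusters at local maxima
and showed that there are none at non-degenerate minima. In the same setting
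D'Aprile and Pistoia \cite{DP} found sign-changing clusters of at most six peaks
at a possibly degenerate local minimum. At non-degenerate saddles D'Aprile and
Ruiz \cite{DR} found positive clusters, and sign-changing ones of at most six
peaks; their introduction also reviews the symmetric and one-dimensional cases.
Without non-degeneracy for \eqref{lim}, Byeon and Tanaka obtained, for $C^1$
nonlinearities, single peaks at critical points of minimax type \cite{BT1} and
positive clusters at local maxima \cite{BT2}.

Here we show that the number of peaks in the theorem of \cite{CJS} can be
prescribed at will, with no further condition on $A$ or $f$, wherever the bottom
of the well is a point with non-zero Hessian. Saddles and maxima are admitted
too. Fix integers $n_1,\dots,n_k\ge1$ and a field $\mathbb F$. We assume the
following.
\begin{description}
\item[(A1)] $A\in C^1(\R^N,\R^N)$.
\item[(V1)] $V\in C(\R^N,\R)$, $V\ge0$ and $\liminf_{|x|\to\infty}V(x)>0$.
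\item[(V2)] $O^1,\dots,O^k$ are disjoint bounded open sets, each of one of two types:
\begin{itemize}
\item[(a)] $0<m_i=\inf_{O^i}V<\min_{\partial O^i}V$. We then put
$\M^i=\{x\in O^i\mid V(x)=m_i\}$.
\item[(b)] $V\in C^2(O^i)$ has exactly one critical point $x^i$ in $O^i$,
$m_i=V(x^i)>0$, and the critical groups
$H_*(O^i\cap\{V\le m_i\},\,O^i\cap\{V\le m_i\}\setminus\{x^i\};\mathbb F)$ are not
all zero. We then put $\M^i=\{x^i\}$.
\end{itemize}
\item[(V3)] If $n_i\ge2$, then $\M^i$ is a single point $x^i$, $V$ is $C^2$ near
$x^i$, and the Hessian $V''(x^i)$ is not the zero matrix.
\end{description}
With $Z=\{V=0\}$ and $F(t)=\int_0^tf$, the conditions on the nonlinearity are:
\begin{description}
\item[(f0)] $f\colon[0,\infty)\to\R$ is continuous;
\item[(f1)] $f(0)=0$, and $\limsup_{t\to0^+}f(t)(\log t)^2\le0$ if $Z\ne\emptyset$;
\item[(f2)] $|f(t^2)|\le C(1+t^p)$ for $t\ge0$, where $p>0$ and $(N-2)p<4$;
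\item[(f3)] $F(T^2)>T^2\max_im_i$ for some $T>0$.
\end{description}

Fix $0<\tilde m<\min\{\min_im_i,\liminf_{|x|\to\infty}V\}$, with
$\tilde m<\inf V$ if $Z=\emptyset$. Put $\tilde V_\e=\max\{V_\e,\tilde m\}$ and
$D=\nabla-\ii A_\e$. As in \cite{CJS}, $H_\e$ is the real Hilbert space obtained
by completing $C_0^\infty(\R^N,\C)$ for the norm
\[
\|u\|_\e^2=\int_{\R^N}|Du|^2+\tilde V_\e|u|^2 .
\]
Let $S_a$ be the set of positive radial least energy solutions of \eqref{lim}.
Since these need not lie in $H_\e$, we truncate them. We fix
$\varphi\in C^\infty(\R,[0,1])$, equal to $1$ on $(-\infty,1]$ and to $0$ on
$[2,\infty)$, and set $\varphi_\e(x)=\varphi(|x|/\sqrt{|\log\e|})$.

\begin{theorem}\label{main}
Let $N\ge2$ and assume \textbf{(A1)}, \textbf{(V1--3)} and \textbf{(f0--3)}. For
each $i$ with $n_i\ge2$ let $\lambda_i$ be an eigenvalue of $V''(x^i)$ of largest
modulus. Then for every small $\e>0$ equation \eqref{eq} has a solution
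$u_\e\in H_\e$ with the following properties. There are $y^i_j\in\R^N$,
$\theta^i_j\in\R$ and $U^i_j\in S_{m_i}$ ($1\le i\le k$, $1\le j\le n_i$),
depending on $\e$, such that, as $\e\to0$:
\begin{itemize}
\item[(i)] $\dist(\e y^i_j,\M^i)\to0$ and
\[
\Big\|u_\e-\sum_{i=1}^k\sum_{j=1}^{n_i}
e^{\ii(\theta^i_j+A(\e y^i_j)\cdot(x-y^i_j))}(\varphi_\e U^i_j)(x-y^i_j)\Big\|_\e\to0 ;
\]
\item[(ii)] $|u_\e|$ has a local maximum point at bounded distance from each
$y^i_j$, and $|u_\e(x)|\le C\exp(-c\min_{i,j}|x-y^i_j|)$ with $c,C>0$ independent of $\e$;
\item[(iii)] if $n_i\ge2$, there is a unit vector $e^i=e^i(\e)$ with
$V''(x^i)e^i=\lambda_ie^i$ such that, for $1\le j<n_i$,
\[
y^i_{j+1}-y^i_j=\frac{2|\log\e|}{\sqrt{m_i}}\,\big(e^i+o(1)\big),\qquad
e^{\ii\vt^i_j}\to-\sgn\lambda_i ,
\]
where the relative phases are
\begin{equation}\label{rel}
\vt^i_j=\theta^i_{j+1}-\theta^i_j-A(\e y^i_j)\cdot(y^i_{j+1}-y^i_j).
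\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The theorem of \cite{CJS} is the case where $N\ge3$, all the sets are of type (a)
and all $n_i=1$. The case $N=2$ was left open there. When $Z\neq\emptyset$ a
power bound $f(t^2)\le Ct^\mu$ near $0$ was required, which \textbf{(f1)} relaxes.
As in \cite{CJT}, we take $f(0)=0$ and a two-sided bound in \textbf{(f2)}, so that
the energy is of class $C^1$. In \textbf{(f3)} we also follow \cite{CJT}, where a
factor $\frac12$ in the normalization of \cite{CJS} is corrected.
\end{remark}

\begin{remark}
Every non-degenerate critical point of a $C^2$ potential at which $V>0$ satisfies
(b) and \textbf{(V3)}, whatever its Morse index. Degenerate points such as those
of $m+x_1^2\pm x_2^4$ in the plane are covered as well. If $A=0$, the proof can be
carried out in the space of real functions, with the variables $\vt^i_j$ deleted.
At a minimum it then gives any number of peaks of alternating sign. To our
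knowledge this is new for more than six peaks even when $f$ is a power, unless
$V$ is symmetric.
\end{remark}

As in \cite{BJ1,BJ2,CJS} we deform the energy in a neighborhood of the expected
solutions. A cluster, however, is held together by forces of size
$\e^2|\log\e|$, and without non-degeneracy we have no finite dimensional
reduction which would detect them. We therefore confine the positions and the
phases to an isolating block, in the sense of Conley, around the straight chains.
The deformation can stop on the boundary of the block only at an exact solution
of an equation with Lagrange multipliers of prescribed signs. The conservation of
charge and momentum shows that these signs are impossible.

Several ingredients come from earlier work. Constraining the position of a peak
and then removing the multiplier goes back to \cite{DF,dPR}, and local centers of
mass are used in \cite{BT1,BT2}. The use of a barycenter together with the
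Pohozaev functional in a map of pairs follows \cite{CJT}. Alternating chains occur
as test configurations in \cite{DP,DR}. The new points are the block, which works
whatever the masses of the individual peaks are, and the evaluation of the forces
for merely continuous $f$. The tails of the peaks need not have the usual
asymptotics $|x|^{-(N-1)/2}e^{-\sqrt a|x|}$, so we compare them with a solution of
the nonlinear equation.

Condition \textbf{(V3)} is essential to our proof. We do not know whether
arbitrarily many peaks can be placed in every well of type (a). In particular
Theorem \ref{main} does not contain the results of \cite{DP,BT2} at points where
the Hessian vanishes. We do not treat $N=1$.

Section 2 introduces the functional, the block and the coordinates of a
multi-peak function. Theorem \ref{main} is proved in Section 3.

\section{Variational framework and preliminary results}

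The diamagnetic inequality $|\nabla|u||\le|Du|$ gives
$\|u\|_2+\|u\|_{p+2}\le C\|u\|_\e$. We shall also use Kato's inequality
$\Delta|u|\ge\re(\bar u|u|^{-1}D\cdot Du)$ and the following consequence of the
comparison principle: if $0<c<\sqrt a$, then
\begin{equation}\label{ball}
w\ge0,\ \ \Delta w\ge aw\ \text{ in }B(x,\rho)\quad\Longrightarrow\quad
w(x)\le C(N,a,c)\,e^{-c\rho}\sup_{B(x,\rho)}w .
\end{equation}
The current of $u$ is $J=\im(\bar uDu)$.

Fix $\beta>0$ such that the closed $4\beta$-neighborhood of each $\M^i$ lies in
$O^i\cap\{V>\tilde m\}$. Put $c_0=\sqrt{\tilde m}/2$, $\tau_\e=e^{-c_0\beta/\e}$ and
\[
\Gamma_\e(u)=\frac12\|u\|_\e^2-\frac12\int F(|u|^2)-Q_\e(u),\qquad
Q_\e(u)=\frac12\int(\tilde V_\e-V_\e)\int_0^{|u|^2}\varphi(t/\tau_\e)\,dt\,dx .
\]
Then $\Gamma_\e\in C^1(H_\e)$. The set $\{V_\e<\tilde m\}$ has measure
$O(\e^{-N})$, so $Q_\e$ and $Q_\e'$ tend to $0$ uniformly on $H_\e$. A critical
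point with $|u|^2\le\tau_\e$ on this set solves \eqref{eq}.

For $w\in H^1(\R^N,\C)$ let
\begin{align*}
L_a(w)&=\frac12\int|\nabla w|^2+a|w|^2-F(|w|^2),\\
P_a(w)&=(N-2)\int|\nabla w|^2+N\int a|w|^2-F(|w|^2),
\end{align*}
so that $L_a(w)=\frac1N\|\nabla w\|_2^2+\frac1{2N}P_a(w)$. Every solution of
\eqref{lim} in $H^1(\R^N,\C)$ satisfies the Pohozaev identity $P_a=0$. Let $E_a$
be the least energy level, and set $E=\sum_in_iE_{m_i}$. We quote the following
known facts.

\begin{lemma}\label{known}
Let $a\in\{m_1,\dots,m_k\}$.
\begin{itemize}
\item[(i)] $S_a$ is non-empty {\rm\cite{BL,BGK}} and compact in $H^1$, and its
elements satisfy a uniform bound $U\le Ce^{-c|x|}$ {\rm\cite{BJ1,BJT}}. In
particular $S_a$ is bounded in $H^2$.
\item[(ii)] $E_a=\inf\{L_a(w)\mid w\in H^1(\R^N,\R)\setminus\{0\},\ P_a(w)=0\}$
{\rm\cite{JT}}.
\item[(iii)] A non-trivial complex solution of energy $E_a$ has the form
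$e^{\ii\theta}U(\cdot-z)$ with $U\in S_a$, and the elements of $S_a$ are radially
non-increasing {\rm(\cite[Lemma 2.3]{CJS} and \cite{BJM})}.
\end{itemize}
\end{lemma}

\begin{lemma}\label{poho}
Let $a\in\{m_1,\dots,m_k\}$.
\begin{itemize}
\item[(i)] If $w\ne0$ and $P_a(w)\le0$, then $\frac1N\|\nabla w\|_2^2\ge E_a$,
strictly if $P_a(w)<0$. Hence a non-trivial critical point of $L_{a'}$ with
$a'>a$ has energy larger than $E_a$.
\item[(ii)] Every $H^1$-neighborhood of $U\in S_a$ contains a path
$\gamma\colon[-1,1]\to H^1$ of positive radial functions with
$L_a\circ\gamma\le E_a$, $L_a(\gamma(\pm1))<E_a$ and $\pm P_a(\gamma(\pm1))<0$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $P_a(|w|)\le P_a(w)$, and $P_a(t|w|)>0$ for small $t>0$. Thus
$P_a(t|w|)=0$ for some $t\in(0,1]$, with $t<1$ if $P_a(w)<0$. By Lemma
\ref{known}(ii), $E_a\le\frac{t^2}N\|\nabla w\|_2^2$.

(ii) For $N\ge3$ use $U(\cdot/t)$ with $t$ near $1$. Along this path $L_a$ and
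$P_a$ equal $\|\nabla U\|_2^2$ times $\frac12t^{N-2}-\frac{N-2}{2N}t^N$ and
$(N-2)(t^{N-2}-t^N)$ respectively. For $N=2$ and $w=(1+s)U(\cdot/t)$ we have, as
$s\to0$,
\[
L_a(w)=E_a+\big((1-t^2)s+o(s)\big)\|\nabla U\|_2^2,\qquad
P_a(w)=-\big(4t^2s+o(s)\big)\|\nabla U\|_2^2 .
\]
Take the segment $s=0$, $|t-1|\le t_0$. Prolong it by a short segment $s\ge0$ at
$t=1+t_0$ and by a short segment $s\le0$ at $t=1-t_0$.
\end{proof}

We next describe the block. Fix $i$ and drop it from the notation, so that
$n=n_i$, $m=m_i$ and $\lambda=\lambda_i$. Put
\[
\kappa=\sqrt m,\qquad r=2|\log\e|/\kappa,\qquad\text{so that }e^{-\kappa r}=\e^2 .
\]
The cluster is described by $y_1,\dots,y_n\in\R^N$ and
$\vt_1,\dots,\vt_{n-1}\in\R/2\pi\mathbb Z$. Write $\xi=\e y_1$ and
$y_{j+1}-y_j=r_je_j$ with $r_j>0$, $|e_j|=1$. This gives four \emph{groups} of
variables: $\xi$, $(r_j)$, $(e_j)$ and $(\vt_j)$. We introduce \emph{constraints}
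$g$, each depending on one group and carrying a sign $\sigma_g=\pm1$. The flow
will enter the block through the faces of sign $+1$ and leave it through those of
sign $-1$.

Suppose $n\ge2$. Let $\sigma=\sgn\lambda$, let $\vt_*\in\{0,\pi\}$ satisfy
$\cos\vt_*=-\sigma$, let $\bar r$ be the mean of the $r_j$, and let $\mathbb S$ be
the set of unit eigenvectors for $\lambda$. Put $\eta=1/100$ and let $K\ge1$ be a
constant, to be fixed in Proposition \ref{nomult}. The constraints are
\begin{align*}
g_{1,j}&=\eta^{-2}(\vt_j-\vt_*)^2, &
g_2&=\eta^{-2}\min_{e\in\mathbb S}\sum_j|e_j-e|^2, &&\text{of sign }-\sigma,\\
g_3&=\eta^{-2}(\bar r/r-1)^2, &
g_4&=K^{-2}\sum_j(r_j-\bar r)^2, &&\text{of sign }\sigma .
\end{align*}
Where $g_2<4$ the minimum is attained at a unique point $\bar e$, the normalized
projection of $\sum_je_j$ on the eigenspace, and $g_2$ is smooth. With
$c_j=e_j\cdot\bar e$, the variation $X_j=\bar e-c_je_j$ of $e_j$ satisfies
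\begin{equation}\label{X}
dg_2(X)=-2\eta^{-2}\sum_j(1-c_j^2).
\end{equation}

If $O^i$ is of type (b), we add three constraints on $\xi\in B(x^i,\rho)$. With
$h=\frac{\rho}{400}\min\{|\nabla V(x)|:\rho/2\le|x-x^i|\le\rho\}$, they are
\[
g_5=\frac{m-V(\xi)}h,\qquad g_6=-g_5,\qquad
g_7=g_6+100\,\frac{|\xi-x^i|^2}{\rho^2}-50,
\]
of signs $-1$, $+1$, $+1$. Suppose that all three are at most $4$. Then
$|\xi-x^i|\le0.8\rho$, and $g_7\ge1$ forces $|\xi-x^i|\ge\rho/2$. It follows that,
for $g\in\{g_5,g_6,g_7\}$,
\begin{equation}\label{GM}
g(\xi)\ge1\quad\Longrightarrow\quad\sigma_g\nabla g(\xi)\cdot\nabla V(\xi)>0
\ \text{ and }\ |\nabla V(\xi)|\ge\sqrt\e ,
\end{equation}
provided $\e$ is small in terms of $\rho$. We let $\rho=\rho_\e$ tend to $0$ so
slowly that \eqref{GM} holds.

Now collect the variables of all the clusters in $\zeta=(y,\vt)$, and label the
peaks by $\alpha=(i,j)$. We call $\zeta$ \emph{admissible} if all the constraints
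are less than $4$, $\dist(\xi^i,\M^i)<2\beta$ for type (a), and
$|\xi^i-x^i|<\rho_\e$ for type (b). A constraint is \emph{active} if $g\ge1$. For
admissible $\zeta$ and small $\e$ we have, in each cluster,
\begin{equation}\label{geom}
0.97r\le r_j\le1.03r,\qquad|r_j-r_l|\le4K,\qquad|e_j-\bar e|\le0.02 .
\end{equation}

For each group other than the $\xi^i$ of type (a), let $B$ be the compact set on
which its constraints of sign $+1$ are at most $1$ and those of sign $-1$ are at
most $3$. Let $B^-$, respectively $B^\circ$, be the subset on which some
constraint of sign $-1$ equals $3$, respectively exceeds $2$. Homology is singular
homology over $\mathbb F$.

\begin{lemma}\label{block}
\begin{itemize}
\item[(i)] At each admissible $\zeta$ there is a vector $X$ with
$\sigma_g\,dg(X)>0$ for all active $g$.
\item[(ii)] For each group, the map $H_*(B,B^-)\to H_*(B,B^\circ)$ is non-zero.
\end{itemize}
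\end{lemma}

\begin{proof}
(i) The groups can be treated separately. Use $\nabla V(\xi)$, and, with suitable
signs, the vectors $(r_j-r)_j$, $(\vt_j-\vt_*)_j$ and the one in \eqref{X}.

(ii) If there is no constraint of sign $-1$, then $B^\circ=\emptyset\ne B$ and we
use $H_0$. If all the constraints have sign $-1$, then $B$ is a compact orientable
topological manifold with boundary $B^-$, possibly empty. As $B^\circ$ misses an
interior point, the fundamental class has non-zero image. Finally, for $\xi^i$ of
type (b), $(B,B^-)$ is a Gromoll--Meyer pair for $x^i$ by \eqref{GM}. Its homology
is therefore given by the critical groups \cite[Chapter I, \S5]{Ch}, and the flow
of $-\nabla V$ deforms $B^\circ$ onto $B^-$.
\end{proof}

It remains to attach coordinates $\zeta$ to a function. Choose $R_0$ with
$U(R_0)<U(0)$ for all $U\in\bigcup_iS_{m_i}$, and a smooth radial $\phi\ge0$
supported in $\overline{B(0,R_0)}$ with $\phi'<0$ on $(0,R_0)$. Put
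$\Psi_u=\phi*|u|^2$. For such $U$ the function $\Psi_U$ is radially
non-increasing, and
\[
\Psi_U''(0)=-\frac1N\Big(\int\nabla\phi\cdot\nabla U^2\Big)I
\]
is negative definite, uniformly in $U$ by compactness. Consequently
\begin{equation}\label{center}
\begin{gathered}
\text{if $|w|$ is close enough to $S_{m_i}$ in $L^2$ and $\nabla\Psi_w(0)=0$,}\\
\text{then $0$ is the only global maximum point of $\Psi_w$.}
\end{gathered}
\end{equation}
For positions $y$ belonging to an admissible $\zeta$, define
\begin{gather*}
\Phi(y,\theta,U)=\sum_\alpha e^{\ii(\theta_\alpha+A(\e y_\alpha)\cdot(x-y_\alpha))}
(\varphi_\e U_\alpha)(x-y_\alpha),\\
\delta(u,y)=\inf\big\{\|u-\Phi(y,\theta,U)\|_\e:\ \theta_\alpha\in\R,\ U_{(i,j)}\in S_{m_i}\big\}.
\end{gather*}
The terms of $\Phi$ have disjoint supports. If $\delta(u,y)$ is small, the integrals in
\[
\theta_\alpha(u,y)=\arg\int\phi(x-y_\alpha)\,e^{-\ii A(\e y_\alpha)\cdot(x-y_\alpha)}u(x)\,dx
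\]
are bounded away from $0$, and \eqref{rel} defines $\zeta(u,y)$. For small $d>0$ put
\[
\cN_\e=\big\{(u,y):\ \delta(u,y)<d,\ \ \zeta(u,y)\text{ admissible},\ \
\nabla\Psi_u(y_\alpha)=0\text{ for all }\alpha\big\}.
\]
We keep $y$ in the definition because a chain can be labelled from either end. We
usually write $u$ for $(u,y)$. The balls $B(y_\alpha,R_0)$ are called the
\emph{cores}.

\begin{lemma}\label{coord}
There is $d>0$, independent of $K$, such that for small $\e$ the map
$(u,y)\mapsto u$ is a local homeomorphism from $\cN_\e$ to $H_\e$. In these charts
the following holds, with bounds independent of $\e$ and $u$.
\begin{itemize}
\item[(i)] $\zeta$ is $C^1$, $\zeta'(u)$ is bounded and has a bounded right
inverse, and $\delta$ has a bounded local Lipschitz constant.
\item[(ii)] $y_\alpha'(u)w=2\,\Psi_u''(y_\alpha)^{-1}\int\nabla\phi(x-y_\alpha)\re(\bar uw)\,dx$.
In particular $y_\alpha'(u)w=e$ if $w=-e\cdot Du$ on the core of $y_\alpha$.
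\item[(iii)] If $\chi$ is real, bounded, Lipschitz and constant on each core, then
$y_\alpha'(u)[\ii\chi u]=0$ and $\theta_\alpha'(u)[\ii\chi u]=\chi(y_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
For small $d$ the matrices $\Psi_u''(y_\alpha)$ are uniformly negative definite.
The implicit function theorem gives the charts and (ii). Assertion (iii) and the
bound on $\zeta'$ follow from the definitions. The matrices
$\int(\nabla\phi\otimes\nabla\phi)(x-y_\alpha)|u|^2$ are uniformly positive
definite. Hence the variations $(e\cdot\nabla\phi)(x-y_\alpha)u$, $e\in\R^N$,
together with those in (iii), give a bounded right inverse. Finally
$\partial_y\Phi$ is bounded in $H_\e$, because the $S_{m_i}$ are bounded in $H^2$.
This proves the assertion on $\delta$.
\end{proof}

Write $|f(t^2)|\le\tilde m/4+C_0t^p$, and choose $R_1\ge R_0$ with
$\|U\|_{L^{p+2}(|x|>R_1)}\le d$ for all $U\in\bigcup_iS_{m_i}$. Let $u\in\cN_\e$ and
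let $\chi$ be a bounded Lipschitz function vanishing on all the balls
$B(y_\alpha,R_1)$. By H\"older's inequality,
\begin{equation}\label{tail}
\int\Big(\frac{\tilde m}4+C_0|u|^p\Big)\chi^2|u|^2\le\Big(\frac14+Cd^p\Big)\|\chi u\|_\e^2
\le\frac12\|\chi u\|_\e^2 .
\end{equation}
We fix $d$ so small that Lemma \ref{coord} and \eqref{tail} hold, and that
\eqref{center} applies within $L^2$-distance $d/\sqrt{\tilde m}$ of $S_{m_i}$.

\section{Proof of Theorem \ref{main}}

Below, $\Lambda$ denotes a covector with components $\Lambda_{y_\alpha}\in\R^N$ and
$\Lambda_{\vt^i_j}\in\R$.

\begin{proposition}\label{profile}
Let $\e\to0$ along a sequence, and let $u\in\cN_\e$ and $\Lambda$ satisfy
\[
\limsup\Gamma_\e(u)\le E,\qquad\|\Gamma_\e'(u)-\Lambda\cdot\zeta'(u)\|\to0 .
\]
Then $\Lambda\to0$, $\delta(u)\to0$ and $\dist(\e y^i_j,\M^i)\to0$.
\end{proposition}

\begin{proof}
We may pass to subsequences. Since $\Gamma_\e'(u)$ is bounded, so is $\Lambda$, by
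Lemma \ref{coord}(i). For real $\chi$ we have
\begin{equation}\label{gauge}
\Gamma_\e'(u)[\ii\chi u]=\int J\cdot\nabla\chi .
\end{equation}
Taking $\chi=\sum_{l>j}\varphi_\e(\cdot-y^i_l)$ we find $\Lambda_{\vt^i_j}\to0$.

Let $\alpha=(i,j)$. The functions $e^{-\ii A(\e y_\alpha)\cdot x}u(y_\alpha+x)$
converge weakly in $H^1_{\rm loc}$ to some $w_\alpha\in H^1(\R^N,\C)$ to which
\eqref{center} applies. In particular $w_\alpha\ne0$. With
$a_\alpha=\lim V(\e y_\alpha)\ge m_i$ and $\Lambda_\alpha=\lim\Lambda_{y_\alpha}$,
\[
-\Delta w_\alpha+a_\alpha w_\alpha-f(|w_\alpha|^2)w_\alpha
=2\big(\Lambda_\alpha\cdot\Psi_{w_\alpha}''(0)^{-1}\nabla\phi\big)w_\alpha .
\]
By elliptic regularity $w_\alpha\in H^2$. Testing with $-e\cdot\nabla w_\alpha$
gives $\Lambda_\alpha\cdot e=0$ for all $e$. Thus $\Lambda\to0$ and
$\Gamma_\e'(u)\to0$. As $f$ is subcritical, the convergence to $w_\alpha$ is strong
in $H^1_{\rm loc}$.

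For $R\ge R_1$ let $\chi=1-\sum_\alpha\varphi(|x-y_\alpha|/R)$. Testing with
$\chi^2u$ and using \eqref{tail}, we get $\limsup\|\chi u\|_\e^2\le CR^{-2}$.
Therefore
\[
\sum_\alpha L_{a_\alpha}(w_\alpha)=\lim\Gamma_\e(u)\le E .
\]
By Lemma \ref{poho}(i), $a_\alpha=m_i$ and $L_{m_i}(w_\alpha)=E_{m_i}$ for every
$\alpha$. Hence $\lim\e y_\alpha\in\M^i$. By Lemma \ref{known}(iii) and
\eqref{center}, $w_\alpha=e^{\ii\theta}U$ with $U\in S_{m_i}$. The local convergence
and the bound on $\chi u$ now give $\delta(u)\to0$.
\end{proof}

In the next three propositions we consider a sequence $\e\to0$, $u\in\cN_\e$ with
\begin{equation}\label{exact}
\limsup\Gamma_\e(u)\le E,\qquad\Gamma_\e'(u)=\Lambda\cdot\zeta'(u),
\end{equation}
and we compute $\Lambda$. The constants $c,C,R$ depend neither on $K$ nor on the
sequence. The constants $C'$, the terms $O(\cdot)$ and $o(\cdot)$, and the required
smallness of $\e$ may depend on both.

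By Lemma \ref{coord}(ii) and the definition of $\theta_\alpha$,
\begin{equation}\label{pde}
-D\cdot Du+\big(\hat V-f(|u|^2)+b\big)u=b_1,\qquad
\hat V=\tilde V_\e-(\tilde V_\e-V_\e)\varphi(|u|^2/\tau_\e).
\end{equation}
Here $b$ and $b_1$ are smooth and vanish outside the cores, $b$ is real,
$|b|\le C|\Lambda|$, and $|b_1|\le C\max_j|\Lambda_{\vt^i_j}|$ on the cores of the
$i$-th cluster. Thus $u\in W^{2,q}_{\rm loc}$ for all $q<\infty$. Put
\[
v_\alpha(x)=e^{-\ii(\theta_\alpha(u)+A(\e y_\alpha)\cdot(x-y_\alpha))}u(x).
\]
Kato's inequality and Moser iteration bound $\|u\|_\infty$. Proposition
\ref{profile} and local elliptic estimates then give $U_\alpha\in S_{m_i}$ with
\begin{equation}\label{unif}
v_\alpha(y_\alpha+\cdot)-U_\alpha\to0\ \text{ in }C^1_{\rm loc},\qquad
\Big\||u|-\sum_\alpha U_\alpha(\cdot-y_\alpha)\Big\|_\infty\to0 .
\end{equation}

Fix $i$ such that $n_i\ge2$ or $O^i$ is of type (b), and drop this index again. Let
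\begin{gather*}
t_j=|x-y_j|,\qquad t=\min_jt_j,\qquad\Omega=B(y_1,(2n+5)r),\\
\ell=\tfrac12\min_jr_j\quad(\ell=r/2\text{ if }n=1),\qquad B_j=B(y_j,\ell).
\end{gather*}
Then $0.48r\le\ell\le0.52r$. In $\Omega$ we have $\hat V=V_\e=a+O(\e r)$, where
$a=V(\xi)\to m$. By \eqref{unif}, $\Delta|u|\ge0.9m|u|$ in
$B(y_1,r^2)\cap\{t\ge R\}$ for $R$ large. So \eqref{ball} and interior estimates yield
\begin{equation}\label{crude}
|u|+|Du|\le Ce^{-0.9\kappa t}\quad\text{in }\overline\Omega .
\end{equation}
For $1\le j<n$ let $\Omega_j=\Omega\cap\{t_{j+1}<t_j\}$ and
$\Sigma_j=\Omega\cap\{t_{j+1}=t_j\}$, and let $\Omega_0=\Omega$. By \eqref{geom},
$\Omega_j$ contains the $B_l$ with $l>j$ and misses the others, and $t_l\ge r$ on
$\Sigma_j$ for $l\ne j,j+1$. Letting $\chi$ tend to the indicator function of
$\Omega_j$ in \eqref{gauge}, we obtain
\begin{equation}\label{charge}
\Lambda_{\vt_j}=\int_{\Sigma_j}J\cdot e_j+O(\e^3).
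\end{equation}
As $r^Ne^{-1.8\kappa\ell}=O(\e^{1.7})$, \eqref{crude} gives $\Lambda_{\vt_j}=O(\e^{1.7})$.

We need bounds which are sharp up to a constant factor. Fix $w_0>0$ with
$|f|\le m/2$ on $[0,w_0^2]$. Minimizing the energy between the subsolution $0$ and
the supersolution $w_0$, we find a radial $H^1$ solution of
\[
\Delta W=(a-f(W^2))W\ \text{ in }\{|x|>1\},\qquad W(1)=w_0,\qquad0<W\le w_0 .
\]
The function $s^{N-1}W'(s)$ increases and $W$ decays, so $W'<0$. As $s\to\infty$
and $\e\to0$, the functions $W(s+\cdot)/W(s)$ are locally bounded by Harnack's
inequality. Their limits are positive non-increasing solutions of $\psi''=m\psi$ on
$\R$ with $\psi(0)=1$, and the only such solution is $e^{-\kappa\,\cdot}$. Hence
\begin{equation}\label{W}
\kappa_1(s):=-\frac{W''(s)}{W'(s)}\to\kappa,\qquad
\kappa_2(s):=-\frac{W'(s)}{W(s)}\to\kappa,\qquad W(s)=e^{-(\kappa+o(1))s}.
\end{equation}
Take $R$ so large that $\kappa_1,\kappa_2\in[0.95\kappa,1.05\kappa]$ on
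$[R/2,\infty)$. On $\Omega\cap\{t\ge R\}$ define $s(x)\le+\infty$ by
\[
|u(x)|=W(s(x)).
\]
By \eqref{crude} and \eqref{W}, for large $R$ this is possible and $s\ge\frac34t$.
Where $u\neq0$ we have $\Delta|u|=(V_\e-f(|u|^2)+|J|^2|u|^{-4})|u|$, which becomes
\begin{equation}\label{seq}
\Delta s-\frac{N-1}s=\kappa_1(s)\big(|\nabla s|^2-1\big)-\frac{\mathcal E}{\kappa_2(s)},
\qquad\mathcal E=\frac{|J|^2}{|u|^4}+O(\e r).
\end{equation}
The nonlinearity now appears only through $\kappa_1$ and $\kappa_2$. Near points
where $u\ne0$, the function $s$ is $C^1$ and its distributional Laplacian is
continuous. This is enough for the usual sign condition on the Laplacian at an
extremum.

\begin{proposition}\label{upper}
$|u|+|Du|\le CW(\min\{t,2r\})$ for $R\le t\le3r$.
\end{proposition}

\begin{proof}
Put $t_0\equiv2r$ and
\[
s_0=-\frac2\kappa\log\sum_{l=0}^ne^{-\kappa t_l/2},\qquad
\pi_l=e^{-\kappa(t_l-s_0)/2}.
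\]
Then $0\le\min\{t,2r\}-s_0\le C$, $\sum_l\pi_l=1$ and
$\nabla s_0=\sum_l\pi_l\nabla t_l$. So $\mathcal D:=1-|\nabla s_0|^2\ge0$. Using
$\pi_l(t_l-s_0)\le C$ and $\kappa/2\ge(N-1)/t_0$, we get
\begin{equation}\label{s0}
\Delta s_0=\sum_{l\ge1}\pi_l\frac{N-1}{t_l}+\frac\kappa2\pi_0-\frac\kappa2\mathcal D
\ge\frac{N-1}{s_0}-\frac C{s_0^2}-\frac\kappa2\mathcal D .
\end{equation}
Let $M$ be the maximum of $(s_0-s)/(1-s_0^{-1/2})$ on $\{R\le t\le4r\}$. The
quotient is at most $2R$ on $\{t=R\}$ and negative on $\{t=4r\}$. Suppose $M>2R$,
so that $M$ is attained at an interior point, where $u\ne0$. There $M\le s_0/2$,
since $s\ge\frac34s_0$. Hence $\nu:=\frac12Ms_0^{-3/2}<1$, and
\[
\nabla s=(1-\nu)\nabla s_0,\qquad\Delta s\ge(1-\nu)\Delta s_0,\qquad
|\nabla s|^2-1\le-\nu-(1-\nu)\mathcal D .
\]
Insert this and \eqref{s0} in \eqref{seq}. Since $\kappa_1\ge\kappa/2$, the terms in
$\mathcal D$ have the favorable sign, and so does $|J|^2$. We are left with
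\[
\kappa_1\nu\le\frac{N-1}s-(1-\nu)\frac{N-1}{s_0}+\frac C{s_0^2}+O(\e r)\le\frac{CM}{s_0^2},
\]
with $C$ independent of $R$. Thus $s_0^{1/2}\le C$, which is false for $R$ large.
Therefore $s\ge s_0-2R$, which proves the bound on $|u|$ for $t\le4r$. The bound on
$Du$ follows from interior estimates for $v_1$.
\end{proof}

\begin{proposition}\label{lower}
We have $\int_\Omega|J|=O(\e)$. Moreover there are $0<c<C$ such that
\[
\dist\big(v_j/W(t),[c,C]\big)\le C'e^{-\kappa(\ell-t)/2}\quad\text{in }B_j\cap\{t\ge R\},
\]
where $[c,C]$ is regarded as a subset of $\C$.
\end{proposition}

\begin{proof}
\emph{Step 1: the phase.} Write $v=v_j$ and $\tilde A=A_\e-A(\e y_j)$. In $B_j$ we
have $t=t_j$, $|\tilde A|\le C\e t$ and $|\nabla\tilde A|\le C\e$. By \eqref{pde},
\eqref{crude} and the bound on the $\Lambda_{\vt_l}$,
\begin{equation}\label{lin}
-\Delta v+qv=O(\e e^{-0.8\kappa t})\ \text{ in }B_j,\qquad q=V_\e-f(|u|^2)+b\in\R .
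\end{equation}
For $t\ge R$ both functions $\psi=e^{\pm0.8\kappa t}$ satisfy
$-\Delta\psi+q\psi\ge\frac m5\psi$. Let $\mu=\e+\max_{t_j\le R}|\im v|$. The function
$\re v$ is positive for $t_j\le R$, and $|v|\le CW(\ell)$ on $\partial B_j$. By comparison,
\begin{equation}\label{imag}
|\im v|+(\re v)^-\le C'\big(\mu e^{-0.8\kappa t}+W(\ell)e^{-0.8\kappa(\ell-t)}\big)
\quad\text{in }B_j .
\end{equation}
Note that $W(\ell)e^{-0.8\kappa\ell}=O(\e^{1.7})$.

We claim that $\mu=O(\e)$. Otherwise, along a subsequence,
$\mu^{-1}\im v(y_j+\cdot)$ converges locally uniformly to a non-zero, exponentially
decaying element $\psi$ of the kernel of $-\Delta+m-f(U^2)$, for some $U\in S_m$.
The positive eigenfunction $U$ spans this kernel. But $\int\phi\psi=0$ by the
definition of $\theta_j$, a contradiction.

By interior estimates, the right side of \eqref{imag} also bounds $|\nabla\im v|$
for $t\le\ell-1$. Since
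\begin{equation}\label{J}
J=\re v\,\nabla\im v-\im v\,\nabla\re v-\tilde A|v|^2,
\end{equation}
\eqref{crude} shows that the integral of $|J|$ over $\{t\le\ell-1\}$ is $O(\e)$. The
rest of $\Omega$ contributes $O(\e^{1.7})$. This proves the first assertion.

\emph{Step 2: the modulus.} We have
$\e e^{0.25\kappa\ell}\le\e^{0.74}\le e^{-\kappa\ell/2}$. Hence, for a suitable $C'$,
the function
\[
\Theta=C'W(t)e^{-\kappa(\ell-t)/2}
\]
bounds $|\im v|$, $(\re v)^-$, $|\tilde Av|$ and the right side of \eqref{lin} on
$\{R-1\le t_j\le\ell\}$. On a unit ball in this set, $\re v+\sup\Theta$ is
non-negative. Harnack's inequality and the gradient estimate give
$|\nabla v|\le C(|v|+\Theta)$ and $|\nabla\im v|\le C\Theta$ for $R\le t\le\ell-1$,
with $C=C(N,m)$. Put $z=s-t$. In this range, by \eqref{J},
\begin{equation}\label{lip}
|u|\ge\Theta\quad\Longrightarrow\quad|\nabla z|\le C_1=C_1(N,m),\qquad
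\mathcal E\le C\Theta^2|u|^{-2}+O(\e r).
\end{equation}

By \eqref{unif} and the compactness of $S_m$ there is $M>2C_1/\kappa$, independent
of $K$ and of the sequence, with $z\le M/2$ on $\{t_j=R\}$. We claim that $z<2M$
for $R\le t_j\le\ell-M'$, if $M'$ is a large enough constant.

If not, let $t_*\le\ell-M'$ be the first radius at which $z$ takes the value $2M$.
On the annulus $R\le t_j\le t_*$ we have $|u|\ge e^{-3\kappa M}W(t)$. For large $M'$
this exceeds $\Theta$, so \eqref{lip} applies and
\begin{equation}\label{Esmall}
\mathcal E\le C'e^{6\kappa M-\kappa M'}e^{-\kappa(t_*-t)}+O(\e r).
\end{equation}
Let $\bar z(t)=M(1-t^{-1/2})+Me^{-\kappa(t_*-t)/2}$. As $\bar z<2M$, the maximum of
$z-\bar z$ on the annulus is positive. It is not attained at $t=R$. Nor is it
attained at $t=t_*$, because $\bar z'(t_*)>C_1$. At an interior maximum point,
\[
\nabla s=(1+\bar z')\nabla t,\qquad
\Delta s\le\bar z''+\frac{N-1}t(1+\bar z'),\qquad0<z\le2M .
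\]
Since $\bar z''\le\frac\kappa2\bar z'$, equation \eqref{seq} gives, for large $R$,
\[
\frac{\kappa M}2\Big(t^{-3/2}+\kappa e^{-\kappa(t_*-t)/2}\Big)=\kappa\bar z'
\le\frac{2M(N-1)}{t^2}+\frac{\mathcal E}{\kappa_2}.
\]
By \eqref{Esmall} this is impossible when $R$ is large in terms of $N$ and $m$,
$M'$ is large and $\e$ is small. The claim is proved.

Thus $e^{-3\kappa M}W(t)\le|v|\le CW(t)$ for $R\le t\le\ell-M'$, while
$|v-|v||\le C\Theta$. This is the second assertion in that range. For
$t\ge\ell-M'$ it follows from Proposition \ref{upper} after increasing $C'$.
\end{proof}

Define the masses, the interaction strengths and the forces by
\[
\mu_l=\int_{B_l}|u|^2\in[c,C],\qquad\omega_j=\int_{\Sigma_j}W(t_j)^2,\quad\omega_0=0,
\qquad G_j=\sum_{l>j}\Lambda_{y_l}.
\]
On $\Sigma_j$ the difference $t_j-r_j/2$ is comparable to $|x'|^2/r$, where
$x'=x-\frac12(y_j+y_{j+1})$. So by \eqref{W},
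\begin{equation}\label{omega}
c\le\frac{\omega_j}{r^{(N-1)/2}W(r_j/2)^2}\le C,\qquad\omega_j=\e^{2r_j/r+o(1)}
\qquad(1\le j<n).
\end{equation}

\begin{proposition}\label{forces}
There are numbers $a_j,a_j'\in[c,C]$, with $c>0$, such that
\begin{equation}\label{F1}
\Lambda_{\vt_j}=\omega_j\big(a_j\sin\vt_j+o(1)\big)\qquad(1\le j<n),
\end{equation}
and such that, if all the $\Lambda_{\vt_j}$ vanish,
\begin{equation}\label{F2}
G_j=\frac\e2\sum_{l>j}\mu_l\nabla V(\e y_l)+\omega_j\big(a_j'\cos\vt_j\,e_j+o(1)\big)+O(\e^2)
\qquad(0\le j<n).
\end{equation}
\end{proposition}

\begin{proof}
Suppose first that the $\Lambda_{\vt_j}$ vanish. Test \eqref{exact} with
$-\chi\,e\cdot Du$, where $e\in\R^N$ and $\chi$ is a smooth approximation of the
indicator function of $\Omega_j$, and integrate by parts. The commutators of the
components of $D$ are purely imaginary and $O(\e)$, so they contribute
$O(\e)\int_\Omega|J|=O(\e^2)$. By Lemma \ref{coord}(ii) and \eqref{crude},
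\[
G_j=\frac12\int_{\Omega_j}|u|^2\nabla V_\e+\int_{\Sigma_j}T_j+O(\e^2),
\]
where
\[
T_j=\tfrac12\big(|Du|^2+V_\e|u|^2-F(|u|^2)\big)e_j-\re\big((e_j\cdot Du)\,\overline{Du}\big).
\]
The surface term is absent for $j=0$. By \eqref{crude}, and since $V$ is $C^2$, the
volume term equals $\frac\e2\sum_{l>j}\mu_l\nabla V(\e y_l)+O(\e^2)$. In view of
\eqref{charge}, it remains to evaluate the integrals of $J\cdot e_j$ and $T_j$ over
$\Sigma_j$. We do this without any assumption on the $\Lambda_{\vt_j}$.

On $\Sigma_j$ we have $|u|+|Du|\le C(W(t_j)+W(r))$, by Proposition \ref{upper} and
\eqref{crude}. Also $r^NW(r)^2+\e^3=o(\omega_j)$. So the part $|x'|\ge M\sqrt r$
contributes an arbitrarily small multiple of $\omega_j$ when $M$ is large.

Fix $M$ and take any points $x_\e\in\Sigma_j$ with $|x'_\e|\le M\sqrt r$. Then
$t(x_\e)=\ell+O(1)$ by \eqref{geom}. Along a subsequence $e_j\to e$ and
$\vt_j\to\vt$, and locally uniformly
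\[
t_j(x_\e+x)-t(x_\e)\to e\cdot x,\qquad t_{j+1}(x_\e+x)-t(x_\e)\to-e\cdot x .
\]
By Proposition \ref{upper} and \eqref{W}, a subsequence of
$v_j(x_\e+\cdot)/W(t(x_\e))$ converges in $C^1_{\rm loc}$ to a solution of
\[
\Delta\psi=m\psi\ \text{ in }\R^N,\qquad|\psi|\le Ce^{\kappa|e\cdot x|}.
\]
Take the Fourier transform in the variables orthogonal to $e$. A frequency
$\nu\ne0$ would grow at the rate $\sqrt{m+|\nu|^2}>\kappa$ in one of the directions
$\pm e$, so the transform is supported at $\nu=0$. Being bounded in those variables,
$\psi$ does not depend on them, and
\[
\psi=\psi_-e^{-\kappa e\cdot x}+\psi_+e^{\kappa e\cdot x},\qquad\psi_\pm\in\C .
\]
By \eqref{rel}, $v_j=e^{\ii\vt_j}(1+O(\e r^2))v_{j+1}$ in $\Omega$. Apply
Proposition \ref{lower} in $B_j$ and in $B_{j+1}$, and let $e\cdot x\to\mp\infty$.
This gives $\psi_-\in[c,C]$ and $\psi_+\in e^{\ii\vt}[c,C]$. Therefore, at $x_\e$,
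\[
\frac{J\cdot e_j}{W(t_j)^2}\to2\kappa|\psi_-\psi_+|\sin\vt,\qquad
\frac{T_j}{W(t_j)^2}\to2m|\psi_-\psi_+|\cos\vt\;e .
\]
The points $x_\e$ were arbitrary. So, uniformly for $|x'|\le M\sqrt r$ and with new
constants independent of $M$, the two quotients are within $o(1)$ of the segments
$[c,C]\sin\vt_j$ and $[c,C]\cos\vt_j\,e_j$. Integrating against $W(t_j)^2$ and
letting $M\to\infty$, we obtain \eqref{F1} and \eqref{F2}.
\end{proof}

From now on the constraints are regarded as functions on $\cN_\e$. We define the
slope of $\Gamma_\e$ relative to the block by
\[
\slope(u)=\min\Big\{\Big\|\Gamma_\e'(u)+\sum_{g\text{ active}}\sigma_g\nu_g\,g'(u)\Big\|:\ \nu_g\ge0\Big\}.
\]

\begin{proposition}\label{nomult}
For $K$ large enough the following holds. Let $\e\to0$ along a sequence and let
$u\in\cN_\e$ satisfy $\limsup\Gamma_\e(u)\le E$ and $\slope(u)=0$. Then
$\Gamma_\e'(u)=0$ for small $\e$, and assertion (iii) of Theorem \ref{main} holds.
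\end{proposition}

\begin{proof}
We have \eqref{exact} with $\Lambda=-\sum_g\sigma_g\nu_g\,dg$, where $\nu_g\ge0$ and
$\nu_g=0$ for inactive $g$. We show that all the $\nu_g$ vanish, one cluster at a
time. A single peak of type (a) carries no constraint, so we may use Proposition
\ref{forces}. In the variables $y_1$ and $y_{j+1}-y_j$, the components of $\Lambda$
are $G_0$ and $G_j$. If $n=1$, only Step 2 is needed.

\emph{Step 1: the phases.} The sign of $g_{1,j}$ gives
$\sigma\Lambda_{\vt_j}(\vt_j-\vt_*)\ge0$. On the other hand
$\sigma\sin\vt_j=-\sin(\vt_j-\vt_*)$. So \eqref{F1} forces $\vt_j\to\vt_*$. Hence
$g_{1,j}$ is inactive, $\Lambda_{\vt_j}=0$, and \eqref{F2} holds with
$\cos\vt_j\to-\sigma$.

\emph{Step 2: the location.} For type (a) there is no constraint on $\xi$, so
$G_0=0$. For type (b), \eqref{GM} gives $G_0\cdot\nabla V(\xi)\le0$, while
\eqref{F2} gives $G_0=\frac\e2(\sum_l\mu_l)\nabla V(\xi)+O(\e^2r)$. Hence
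$|\nabla V(\xi)|=O(\e r)$. By \eqref{GM} the constraints $g_5,g_6,g_7$ are inactive,
and again $G_0=0$.

\emph{Step 3: the lengths.} By Step 2, $\sum_l\mu_l\nabla V(\e y_l)=O(\e)$. Let
$\bar y=\sum_l\mu_ly_l/\sum_l\mu_l$. As $\e y_l\to x^i$ and $V$ is $C^2$, it follows that
\[
\nabla V(\e y_l)=\e V''(x^i)(y_l-\bar y)+o(\e r).
\]
Summation by parts gives
\[
\sum_{l>j}\mu_l(y_l-\bar y)=\sum_{l=1}^{n-1}\mu_{jl}r_le_l,\qquad
\mu_{jl}=\frac{\big(\sum_{q\le\min\{j,l\}}\mu_q\big)\big(\sum_{q>\max\{j,l\}}\mu_q\big)}{\sum_q\mu_q}.
\]
Thus $\mu_{jl}=\mu_{lj}\in[c,C]$. Put $H=\sigma V''(x^i)$, so that $\|H\|=|\lambda|$
and $H\bar e=|\lambda|\bar e$. Then \eqref{F2} reads
\begin{equation}\label{G}
\sigma G_j=\frac{\e^2}2\sum_l\mu_{jl}r_lHe_l-\omega_j\big(a_j'e_j+o(1)\big)+o(\e^2r).
\end{equation}
By \eqref{geom}, $He_l\cdot e_j\ge|\lambda|/2$. The component of $\Lambda$ along
$r_j$ is $G_j\cdot e_j$. Hence there are $b_j,b_j'\in[c,C]$ with
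\begin{equation}\label{len}
b_j\e^2r-b_j'\omega_j=\sigma G_j\cdot e_j=-\nu'(\bar r-r)-\nu''(r_j-\bar r),
\end{equation}
where $\nu'$ and $\nu''$ are positive multiples of $\nu_{g_3}$ and $\nu_{g_4}$.

Suppose that $g_3$ is active, so that $|\bar r/r-1|\ge\eta$. Since
$\omega_j=\e^{2\bar r/r+o(1)}$, all the left sides of \eqref{len} have the strict
sign of $\bar r-r$. Summing over $j$ gives a contradiction. Thus $\nu'=0$.

Suppose that $\nu''>0$, and let $r_j$ be the largest and $r_l$ the smallest length.
Then $r_j-r_l\ge K/\sqrt n$, and \eqref{len} gives
$\omega_l\le C\e^2r\le C\omega_j$. But \eqref{omega} gives
$\omega_l\ge ce^{0.95\kappa K/\sqrt n}\omega_j$. As $c$ and $C$ do not depend on $K$,
this is a contradiction for large $K$.

So $\nu''=0$. By \eqref{len}, $\omega_j$ is comparable to $\e^2r$, and $r_j/r\to1$.

\emph{Step 4: the directions.} Apply $\Lambda$ to the variation in \eqref{X}. Since
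$g_2$ has sign $-\sigma$, we get $\sigma\sum_jr_jG_j\cdot X_j\le0$. Now use
\eqref{G}, together with $e_j\cdot X_j=0$, $\omega_j=O(\e^2r)$ and
$He_l\cdot X_j=|\lambda|c_l-c_j\,He_l\cdot e_j$. After symmetrizing in $j$ and $l$
we obtain
\[
\sum_{j,l}\mu_{jl}\,r_jr_l\,(c_j+c_l)\big(|\lambda|-He_j\cdot e_l\big)\le o(r^2).
\]
Every term is non-negative, whatever the masses are. Hence
$He_j\cdot e_l\to|\lambda|$, that is $He_j-|\lambda|e_l\to0$, for all $j$ and $l$.
So $e_j-\bar e\to0$ for all $j$, and $g_2$ is inactive. We have shown that
$\Lambda=0$, and we have obtained (iii) along the way.
\end{proof}

We fix $K$ as in Proposition \ref{nomult}.

\begin{proposition}\label{exist}
For every small $\e$ there is $u_\e\in\cN_\e$ with $\slope(u_\e)=0$ and
$\Gamma_\e(u_\e)\le E+o(1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: two maps.} Let $\mathcal B$ be the product of the sets $B$ of Lemma
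\ref{block}, and let $\bar n=\sum_in_i$. Put
\[
\mathcal Q=\mathcal B\times[-1,1]^{\bar n},\qquad Y=\mathcal B\times\R^{\bar n},
\]
with last coordinates $(s_\alpha)$. Let $\mathcal Q^-\subset\mathcal Q$ be the set
where some constraint of sign $-1$ equals $3$ or some $|s_\alpha|=1$. Let
$Y^\circ\subset Y$ be the set where some constraint of sign $-1$ exceeds $2$ or some
$s_\alpha\ne0$. By Lemma \ref{block}(ii) and the K\"unneth formula, the inclusion
$(\mathcal Q,\mathcal Q^-)\to(Y,Y^\circ)$ is non-zero in homology.

For each $i$ of type (a) fix a point $\xi^i\in\M^i$, and for all $i$ put
$\theta^i_1=0$. A point of $\mathcal B$ then determines $y$ and $\theta$. Take paths
$\gamma_i$ from Lemma \ref{poho}(ii) with $a=m_i$, and define on $\mathcal Q$
\[
\gamma_\e=\big(\Phi(y,\theta,U),y\big),\qquad U_{(i,j)}=\gamma_i(s_{(i,j)}).
\]
If the paths are short enough, then $\delta(\gamma_\e)<d/4$. Since they consist of
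positive radial functions, $\gamma_\e$ takes values in $\cN_\e$ and has exactly the
prescribed coordinates $\zeta$. Uniformly on $\mathcal Q$,
\begin{equation}\label{test}
\Gamma_\e(\gamma_\e)=\sum_{i,j}L_{m_i}(\gamma_i(s_{(i,j)}))+o(1).
\end{equation}
In particular $c_\e:=\max_{\mathcal Q}\Gamma_\e(\gamma_\e)\le E+o(1)$.

Let $\cC$ be the set of $u\in\cN_\e$ whose coordinates lie in $\mathcal B$ and which
satisfy
\[
\delta(u)\le d/2,\qquad\max_i\dist(\xi^i,\M^i)\le\beta,\qquad\Gamma_\e(u)\le c_\e .
\]
It is closed in $H_\e\times\R^{N\bar n}$. For $u\in\cC$ and $\alpha=(i,j)$ put
$u_\alpha=\varphi_\e(\cdot-y_\alpha)u\ne0$ and
\[
P_\alpha(u)=(N-2)\int|Du_\alpha|^2+N\int m_i|u_\alpha|^2-F(|u_\alpha|^2).
\]
Let $\Pi\colon\cC\to Y$ assign to $u$ its coordinates in $\mathcal B$ and the numbers
$-P_\alpha(u)$. For small $\e$, $-P_\alpha(\gamma_\e)$ has the sign of $s_\alpha$
where $|s_\alpha|=1$. So $\Pi\circ\gamma_\e$ is linearly homotopic to the inclusion as
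a map of pairs, and it is non-zero in homology.

We claim that, uniformly on $\cC$,
\begin{equation}\label{low}
P_\alpha(u)=0\ \text{ for all }\alpha\quad\Longrightarrow\quad\Gamma_\e(u)\ge E-o(1).
\end{equation}
Let $\chi=\sum_\alpha\varphi_\e(\cdot-y_\alpha)$ and $\chi_0=\sqrt{1-\chi^2}$. Both
have Lipschitz constant $o(1)$. So
$\|u\|_\e^2=\|\chi u\|_\e^2+\|\chi_0u\|_\e^2+o(1)$. Also
\[
|F(|u|^2)-F(\chi^2|u|^2)|\le(\tilde m/4+C_0|u|^p)\chi_0^2|u|^2 ,
\]
and $V_\e\ge m_i-o(1)$ on the support of $u_\alpha$. Using \eqref{tail} and then
$P_\alpha(u)=0$, we find
\begin{align*}
\Gamma_\e(u)&\ge\frac12\sum_\alpha\int|Du_\alpha|^2+m_i|u_\alpha|^2-F(|u_\alpha|^2)-o(1)\\
&=\frac1N\sum_\alpha\|Du_\alpha\|_2^2-o(1).
\end{align*}
The diamagnetic inequality gives $P_{m_i}(|u_\alpha|)\le0$, so Lemma \ref{poho}(i)
proves \eqref{low}.

\emph{Step 2: lower bounds for the slope.} Let $\cC'$ be the closed subset of $\cC$
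on which $\delta\ge d/4$ or $\max_i\dist(\xi^i,\M^i)\ge\beta/2$. By Proposition
\ref{profile} there is $\varsigma>0$ with $\slope\ge2\varsigma$ on $\cC'$ for all small
$\e$. By Lemma \ref{coord}(i) there is $l_0>0$ such that a curve in $\cC$, which
starts outside $\cC'$ and reaches $\delta=d/2$ or $\max_i\dist(\xi^i,\M^i)=\beta$,
has length at least $l_0$ inside $\cC'$.

Fix $\nu>0$ such that $3\nu<\varsigma l_0$ and
$L_{m_i}(\gamma_i(\pm1))\le E_{m_i}-3\nu$ for all $i$. Then fix any $\e$ so small that
all of the above holds and the errors in \eqref{test} and \eqref{low} are less than
$\nu$. Suppose, for a contradiction, that $\slope>0$ on $\cC$.

Then $\inf_{\cC}\slope>0$. Indeed, let $\slope(u_q)\to0$ with $u_q\in\cC$. The
corresponding covectors $\Lambda$ are bounded. Test with $\chi^2u_q$, where
$\chi=1-\varphi(|x|/R)$ and $R$ is large. By \eqref{tail},
$\limsup_q\|\chi u_q\|_\e^2\le CR^{-2}$. So a subsequence converges in
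$L^2\cap L^{p+2}$, together with its positions. Apart from the identity, all the terms
of $\Gamma_\e'(u)-\Lambda\cdot\zeta'(u)$ are continuous for this convergence. Hence a
subsequence converges in $H_\e$ to some $u\in\cC$. The constraints active at $u_q$ are
eventually active at $u$, so Lemma \ref{block}(i) shows that the $\nu_g$ are bounded.
Thus $\slope(u)=0$, contrary to our assumption. Choose $\varsigma_0\in(0,\varsigma]$
with $\slope\ge2\varsigma_0$ on $\cC$.

\emph{Step 3: the deformation.} For $u\in\cC$ let $w\in H_\e$ represent the element
of least norm in the definition of $\slope(u)$. Minimality gives
\[
\Gamma_\e'(u)w=\|w\|_\e^2,\qquad\sigma_g\,g'(u)w\ge0\ \text{ for active }g .
\]
By Lemmas \ref{block}(i) and \ref{coord}(i), a small perturbation of $w$ makes the last
inequalities strict. Inactive constraints remain inactive near $u$. A partition of
unity therefore yields a locally Lipschitz vector field $X$ on a neighborhood of $\cC$
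in $\cN_\e$, with $\|X\|_\e\le1$ and
\[
\Gamma_\e'X\ge\varsigma_0,\qquad\Gamma_\e'X\ge\varsigma\ \text{ on }\cC',\qquad
\sigma_g\,g'X>0\ \text{ wherever }g\ge1 .
\]
Let $\psi$ be a locally Lipschitz function with values in $[0,1]$ and the following
properties. It equals $1$ where $\Gamma_\e\ge E-\nu$ and all the constraints of sign
$-1$ are at most $2$. It vanishes where $\Gamma_\e\le E-2\nu$ or one of these
constraints is at least $3$.

Consider the flow $\dot u=-\psi X$ starting from $\gamma_\e(\mathcal Q)$. It fixes
$\gamma_\e(\mathcal Q^-)$. Constraints of sign $+1$ stay at most $1$. Those of sign
$-1$ stay at most $3$, and do not decrease once they are active. The energy decreases,
but by at most $3\nu<\varsigma l_0$. So the trajectories never reach $\delta=d/2$ or
$\max_i\dist(\xi^i,\M^i)=\beta$. They stay in $\cC$ and exist for all positive times.

At time $3\nu/\varsigma_0$ each trajectory satisfies $\Gamma_\e<E-\nu$, or some
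constraint of sign $-1$ exceeds $2$. Otherwise we would have $\psi=1$ along it, and
the energy would have dropped by $3\nu$. By \eqref{low}, $\Pi$ maps all these end
points into $Y^\circ$. Hence $\Pi\circ\gamma_\e$ is zero in homology, which contradicts
Step 1.
\end{proof}

\noindent{\bf End of the proof of Theorem \ref{main}.}
Let $u=u_\e$ be given by Proposition \ref{exist}. By Proposition \ref{nomult}, applied
to arbitrary sequences $\e\to0$, it is a critical point of $\Gamma_\e$ for all small
$\e$, and (iii) holds. Proposition \ref{profile} gives (i). By \eqref{unif}, $|u|$ has a
local maximum point at bounded distance from each $y_\alpha$.

Now let $t(x)=\min_\alpha|x-y_\alpha|$ and $Z'=\{V_\e<\tilde m\}$. By \eqref{unif},
$|f(|u|^2)|\le\tilde m/2$ for $t\ge R$. So $\Delta|u|\ge\frac{\tilde m}2|u|$ on
$\{t\ge R\}\setminus Z'$, and \eqref{ball} gives
\begin{equation}\label{dec}
|u(x)|\le C\exp\big(-c_0\min\{t(x),\dist(x,Z')\}\big).
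\end{equation}
If $Z=\emptyset$, then $Z'=\emptyset$ and the proof is complete.

Otherwise let $Z''$ be the open $\beta/\e$-neighborhood of $Z'$. It lies in a ball
$B(0,R_2/\e)$, and $t\ge\beta/\e$ on it. By \eqref{dec}, $|u|\le C\tau_\e$ on
$\partial Z''$. At points of $Z''$ with $|u|^2\ge2\tau_\e$ we have
$\hat V-f(|u|^2)\ge\tilde m/2$. At the other points \textbf{(f1)} gives
\[
\hat V-f(|u|^2)\ge-\max_{[0,2\tau_\e]}f=-o(\e^2).
\]
Hence $-\Delta|u|\le o(\e^2)|u|$ in $Z''$. The function $\psi=2R_2^2-\e^2|x|^2$
satisfies $R_2^2\le\psi\le2R_2^2$ and $-\Delta\psi\ge N\e^2R_2^{-2}\psi$ there. The
maximum principle for $|u|/\psi$ gives $|u|\le C\tau_\e$ in $Z''$.

In particular $|u|^2\le\tau_\e$ on $Z'$, so $u$ solves \eqref{eq}. Finally
$t\le C/\e$ on $Z''$, while $\dist(x,Z')\ge c\,t(x)$ outside $Z''$. With \eqref{dec},
this proves the decay estimate in (ii). \qed

\end{document}
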